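\documentclass[11pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Fl}{Fl}
\DeclareMathOperator{\init}{in}
\DeclareMathOperator{\cro}{cr}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\xb}{\mathbf x}
\newcommand{\wb}{\mathbf w}
\newcommand{\hf}{\tfrac12}
\newcommand{\head}[1]{\medskip\noindent{\bf #1}}

\title{Toric degenerations of flag varieties\\ from twisted diagonal matching fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

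\begin{abstract}
We determine exactly which permutations of the second row of the diagonal weight matrix give a toric degeneration of a given partial flag variety. The answer is a single forbidden configuration, and it extends to reorderings of several separated pairs of rows. In particular, block diagonal matching fields with any number of blocks give toric degenerations of all partial flag varieties. We also show that for arbitrary coherent matching fields no test in bounded degree, or on a bounded number of columns, is sufficient.
\end{abstract}

\section{Introduction}

A toric degeneration makes it possible to read invariants of a projective variety from a polytope. For flag varieties, one obtains such a degeneration whenever the Pl\"ucker forms are a SAGBI basis of the algebra they generate. This depends only on which term of each minor is initial, that is, on a coherent matching field in the sense of \cite{SZ}. The diagonal terms give the Gelfand--Cetlin degeneration \cite[Chapter 14]{MiS}.

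\smallskip

Mohammadi and Shaw \cite{MS} introduced block diagonal matching fields and showed that those with two blocks degenerate $\Gr(3,n)$ to a toric variety. Clarke and Mohammadi proved the same for all Grassmannians \cite{CM1} and for the full flag variety $\Fl_n$ \cite{CM}. Higashitani and Ohsugi allowed more blocks for Grassmannians, provided that the inner blocks have size at most two, and asked about arbitrary blocks \cite[Question 5.7]{HO}; see also \cite[Question 3.2]{HK}. All these fields belong to the family $B^\sigma$, where $\sigma\in S_n$ is the second row of the weight matrix. The strongest earlier result on this family is due to Clarke, Mohammadi and Zaffalon \cite{CMZ}: if $\sigma$ avoids $4123$, $3124$, $1423$ and $1324$, then $B^\sigma$ gives a toric degeneration of every partial flag variety.

\smallskip

We settle the problem for every $\sigma$ and every partial flag variety. Write $a\prec b$ when $\sigma(a)>\sigma(b)$. For $\Fl_n$ the answer is that $B^\sigma$ gives a toric degeneration if and only if there are no seven numbers with
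\begin{equation}\label{eq:seven}
a_1,p_1\prec y\prec a_2,p_2\prec z\prec a_3
\qquad\text{and}\qquad
a_1,a_2,a_3<y,z<p_1,p_2 .
\end{equation}
This is a special case of Theorem~\ref{thm:main}, in which any number of separated pairs of rows are reordered, each by its own permutation. The theorem recovers the toric degenerations listed above and answers the question of Higashitani and Ohsugi affirmatively. One might hope that all coherent matching fields can be classified by obstructions of bounded size. Theorem~\ref{thm:ring} shows that this is false: the SAGBI property for $\Fl_n$ can fail for the first time in a degree that grows linearly with $n$.

\smallskip

Other families of degenerations, which we do not treat, come from chain-order polytopes \cite{CHM,Ma} and from block permutations of a later row \cite{HK}. From \cite{MS,CM} we take the strategy of proving quadratic generation and then comparing dimensions in degree two, and from \cite{CM} the padding of short columns. Our proof of quadratic generation is different. It uses the standard encoding of planar flows by potentials on faces; see \cite{KNK}. To disprove the SAGBI property we compute the leading monomial of a difference of two products, as is done for quadrics in \cite{HK}.

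\smallskip

In \S\ref{sec:prelim} we define twisted diagonal matching fields and their obstructions. In \S\ref{sec:ideals} we study when their ideals are generated by quadrics. In \S\ref{sec:algebras} we prove the classification and construct the failures of high degree.

\section{Preliminaries}\label{sec:prelim}

Let $\mathbb K$ be a field and let $K$ be a non-empty subset of $[n-1]=\{1,\dots,n-1\}$.

\head{2.1. Flag varieties.}
The variety $\Fl(K;n)$ consists of the flags in $\mathbb K^n$ whose set of dimensions is $K$. For $I\subset[n]$ with $|I|\in K$, the Pl\"ucker form of $I$ is the minor of a matrix of variables $(x_{i,h})$ on rows $1,\dots,|I|$ and columns $I$. These forms generate the Pl\"ucker algebra $\cA\cong\mathbb K[P_I]/\cI$. The \emph{multidegree} of $P_{I_1}\cdots P_{I_d}$ records the multiset of sizes and the multiset union of $I_1,\dots,I_d$; its \emph{degree} is $d$. The semi-standard tableaux of multidegree $\delta$ index a basis of $\cA_\delta$ \cite[Chapter 14]{MiS}.

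\head{2.2. Matching fields and Gr\"obner degenerations.}
A \emph{matching field} $\Lambda$ arranges each $I$ in a column. We choose the sign of each Pl\"ucker form by taking the elements of $I$ in this order. A \emph{tableau} $T$ is a multiset of such columns. Its \emph{content} is the multiset of entries in each row, and is recorded by the monomial $\xb^T$ with one factor $x_{i,h}$ for each entry $h$ in row $i$. The monomials $\xb^T$ span an algebra $A_\Lambda\cong\mathbb K[P_I]/J_\Lambda$. The ideal $J_\Lambda$ is spanned by the binomials $P^T-P^{T'}$ with $T,T'$ of the same content.

The field $\Lambda$ is \emph{coherent} if, for some weight matrix $M$, each $\xb^I$ is the unique term of lowest weight in its Pl\"ucker form. Give $P_I$ the weight of $\xb^I$, and call the resulting vector $\wb$. Then $A_\Lambda\subseteq\init_M(\cA)$ and $\init_\wb(\cI)\subseteq J_\Lambda$ \cite[Chapter 11]{St}. Passing to initial forms preserves dimensions, so the conditions
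\[
\dim (A_\Lambda)_\delta=\dim\cA_\delta,\qquad
(A_\Lambda)_\delta=\init_M(\cA)_\delta,\qquad
\init_\wb(\cI)_\delta=(J_\Lambda)_\delta
\]
are equivalent. When they hold we call $\Lambda$ \emph{exact} in $\delta$. If they hold for all $\delta$, the Pl\"ucker forms are a \emph{SAGBI basis}, and we say that $\Lambda$ \emph{gives a toric degeneration} of $\Fl(K;n)$.

\head{2.3. Twisted diagonal matching fields.}

\begin{definition}
Let $R\subseteq[\max K-1]$ contain no two consecutive integers. For each $j\in R$, let $\prec_j$ be a total order on $[n]$. The \emph{twisted diagonal} matching field of these data first writes $I$ increasingly from top to bottom. Then, for each $j\in R$ with $j<|I|$, it sorts the entries in rows $j,j+1$ by $\prec_j$. The field is \emph{separated} if distinct elements of $R$ differ by at least three.
\end{definition}

The field $B^\sigma$ is the case $R=\{1\}$, with $a\prec_1b$ when $\sigma(a)>\sigma(b)$. For a \emph{block diagonal} field, $[n]$ is divided into intervals, called blocks, and $\prec_1$ lists the blocks from last to first, each in increasing order.

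From now on $\Lambda$ is twisted diagonal. We divide the rows into \emph{bands}: the double bands $\{j,j+1\}$ for $j\in R$, which we call band $j$, and the remaining single rows. The non-empty parts of a column in the bands are its \emph{pieces}. Put $\infty=N=n+1$ and make it the last element of each $\prec_j$. If a column ends in row $j\in R$, we pad it with $\infty$. Every piece in band $j$ is then an \emph{arc}, that is, a pair $ab$ with $a\prec_jb$. The position $t_j(h)\in[N]$ of $h$ in $\prec_j$ is called its \emph{time}.

To a piece $a$ in a single row $i$ we attach the variable $x_{i,a}$. To an arc in band $j$ we attach
\[
[ab]=x_{j,a}x_{j+1,b}-x_{j,b}x_{j+1,a},\qquad\text{where } x_{j,\infty}=0,\quad x_{j+1,\infty}=1 .
\]
Let $Q^T$ be the product of these polynomials over all pieces of $T$. Put $M'_{i,h}=-\nu h$ if row $i$ lies in the $\nu$-th band from the top. By Laplace expansion and the rearrangement inequality, $Q^I$ is the $M'$-initial form of the Pl\"ucker form of $I$. Put $M''_{j,h}=t_j(h)$ for $j\in R$, and let the other rows of $M''$ be zero. Then $\init_{M''}(Q^I)=\xb^I$. So $\Lambda$ is coherent, with weight matrix $LM'+M''$ for large $L$.

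Let $k(i)=\min\{k\in K:k>i\}$. For $j\in R$, let $E_j$ be the set $\{j,\dots,n-k(j)+j+1\}$, together with $\infty$ if $j\in K$. The finite elements of $E_j$ are the possible entries in band $j$ of a column of length greater than $j$.

\begin{definition}
A \emph{ladder} for an order $\prec$ consists of eight elements with
\[
a_1,p_1\prec y\prec a_2,p_2\prec z\prec a_3,p_3
\qquad\text{and}\qquad
a_1,a_2,a_3<y,z<p_1,p_2,p_3 .
\]
An \emph{obstruction} for $\Lambda$ is a ladder for some $\prec_j$ that is contained in $E_j$. If $j=1$, we also require that $\max K\ge3$ and $y,z\le n-k(2)+2$.
\end{definition}

\begin{example}\label{ex:seven}
For $\Fl_7$ and $\sigma=7415263$, the order $1\prec6\prec4\prec2\prec7\prec5\prec3\prec\infty$ forms an obstruction. It yields the following two tableaux of the same content:
\[
\begin{array}{cccccc}2&1&4&6&7&5\\3&4&2&7&5\\4&6&6\end{array}
\qquad\qquad
\begin{array}{cccccc}1&2&5&6&4&7\\2&5&3&4&7\\4&6&6\end{array}
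\]
\end{example}

\section{Matching field ideals}\label{sec:ideals}

We first turn quadratic generation into a connectivity problem for arcs. We then study this problem by routing the arcs in a grid.

\head{3.1. Systems of pieces.}
A \emph{system} $X$ is a multiset of pieces for each band. It has a content, just as a tableau does. It is \emph{admissible} if it is the system of pieces of a tableau. A \emph{level} is one of the numbers $\hf,\frac32,\dots,N+\hf$. The \emph{crossing number} $\cro_{B,\theta}(X)$ counts the pieces in the band $B$ with entries on both sides of the level $\theta$. It is zero for a single row. For a band $B$, the next band $B'$ and $v\in[n]$, define the \emph{slack}
\[
S_{B,v}(X)=\#\{\text{pieces in $B$ with }\max<v\}-\#\{\text{pieces in $B'$ with }\min\le v\}.
\]
If a double band has $f$ entries smaller than $\theta$ and crossing number $c$ at $\theta$, then $(f-c)/2$ of its arcs have $\max<\theta$ and $(f+c)/2$ have $\min<\theta$. Hence
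\begin{equation}\label{eq:slack}
2S_{B,v}(X)=\kappa_{B,v}-\cro_{B,v-1/2}(X)-\cro_{B',v+1/2}(X),
\end{equation}
where $\kappa_{B,v}$ depends only on the multisets of entries in $B$ and in $B'$.

\begin{lemma}\label{lem:hall}
A system whose row lengths, not counting $\infty$, are those of a tableau is admissible if and only if all its slacks are non-negative. Two tableaux with the same system are joined by quadratic relations.
\end{lemma}

\begin{proof}
To assemble a tableau is to choose, for all consecutive bands $B,B'$, an injection that sends each piece $e$ in $B'$ to a piece in $B$ with maximum less than $\min e$. The column lengths are determined by the row lengths. So the first claim is Hall's theorem.

Exchanging the parts of two columns that come after $B$ changes only the injection for $B,B'$. Let $e$ be a piece in $B'$ of least minimum. The piece preceding $e$ could precede any piece in $B'$. So one exchange attaches $e$ to the piece that precedes it in the second tableau. We set these two pieces aside and continue.
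\end{proof}

A \emph{swap} replaces two arcs $ab,cd$ in a band by $ad,cb$, provided that these are arcs. If the swap is non-trivial, then $a,b,c,d$ are distinct. The content of a tableau is \emph{connected} if any two admissible systems with this content are joined by swaps through admissible systems. We will use the following fact.
\begin{quote}
$(*)$ For $h_1<h_2<h_3<h_4$, the pairings $h_1h_3|h_2h_4$ and $h_1h_4|h_2h_3$ have equal crossing numbers at every level, and those of $h_1h_2|h_3h_4$ are no larger.
\end{quote}

\begin{lemma}\label{lem:quad}
If every content is connected, then $J_\Lambda$ is generated by quadrics.
\end{lemma}

\begin{proof}
Let $X,Y$ be admissible and differ by a swap. By $(*)$ we may assume that passing from $X$ to $Y$ increases no crossing number. In a tableau for $X$, take the two columns containing the swapped arcs. By \eqref{eq:slack} and Lemma~\ref{lem:hall}, the system of these two columns remains admissible after the swap. So one quadratic relation leads to a tableau for $Y$. Now use the second claim of Lemma~\ref{lem:hall}.
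\end{proof}

\head{3.2. Profiles.}
Fix a content. In this subsection, admissibility may be defined by any list of \emph{constraints}, each of which is an upper bound on a sum of distinct crossing numbers $\cro_{j,\theta}$. We work in one double band at a time and usually omit $j$. Let $o_h$ and $e_h$ be the numbers of arcs that start and end at $h$. We say that $h$ \emph{occurs} if $o_h+e_h>0$.

Consider the grid with vertices $(s,h)$, where $0\le s\le N$ and the height $h$ lies in $[N]$. A \emph{routing} of a system assigns to each arc $ab$ a walk from $(t(a),a)$ to $(t(b)-1,b)$ with unit steps to the right, up or down. Such a walk exists exactly when $a\prec b$. The crossing numbers of a routing count its vertical steps across each level. They are at least those of its system.

For $0\le t\le N+1$, let $g(t,\theta)$ be the net number of downward steps across $\theta$ on the lines $s<t$. The number of steps from $(t-1,h)$ to $(t,h)$ is then
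\[
u_g(t,h)=\beta(t,h)+g(t,h+\hf)-g(t,h-\hf),\qquad
\beta(t,h)=\begin{cases}0&t<t(h),\\-e_h&t=t(h),\\o_h-e_h&t>t(h).\end{cases}
\]
A \emph{profile} consists of an integer function $g$ for each double band such that $g$ vanishes at the levels $\hf$ and $N+\hf$, and $u_g\ge0$ with equality for $t\in\{0,N+1\}$. All profiles agree at these two times. We put
\[
\cro_\theta(g)=\sum_{s=0}^N|g(s+1,\theta)-g(s,\theta)| .
\]
The parity of this number does not depend on $g$. A profile is \emph{admissible} if these numbers satisfy the constraints. Two profiles are \emph{adjacent} if they differ by one in a single value.

\begin{lemma}\label{lem:transfer}
If the graph of admissible profiles is connected, then so is the content.
\end{lemma}

\begin{proof}
Call a routing \emph{reduced} if no edge is used in both directions. If two walks use an edge in opposite directions, delete these two steps and exchange the tails. If one walk does so, delete the closed subwalk that begins and ends with these steps. Such a \emph{cancellation} preserves the profile and changes the system by at most a swap. It lowers the crossing number of the routing at that edge's level by at least two, and raises none.

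A profile $g$ prescribes the net flow on every edge. By the definition of $u_g$, this flow has the required sources and sinks. It has no directed cycle, so it decomposes into a reduced routing, whose crossing numbers are those of $g$. Any two decompositions are joined by exchanges of tails at common vertices. Indeed, follow a walk of the first, exchange tails in the second until it contains this walk, remove the walk, and repeat. Thus an admissible profile $g$ determines a class $\Gamma(g)$ of admissible systems joined by swaps. Every class arises in this way: route one of its systems by shortest walks and cancel.

Let $g'$ be admissible and obtained from $g$ by adding one at $(t,\theta)$. Then $u_g(t,\theta+\hf)>0$. In a reduced routing for $g$, replace one step from $(t-1,\theta+\hf)$ to $(t,\theta+\hf)$ by steps down, right and up. This gives a routing of the same system with profile $g'$ and two more crossings of $\theta$. If it is not reduced, the first cancellation is at level $\theta$, and from then on the crossing numbers are at most those of $g$. Hence $\Gamma(g')=\Gamma(g)$.
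\end{proof}

Suppose now that the content is not connected. Choose admissible profiles $g,g'$ in different components such that the sum of all values of $|g'-g|$, their \emph{distance}, is minimal. Put $D=g'-g$. Reflecting the heights and negating the profiles preserves this setting, and we use this symmetry below.

\begin{lemma}\label{lem:window}
Let $W\subseteq\{0,\dots,N+1\}$ be an interval. Suppose that $D(\cdot,\theta)$ takes both signs on $W$, or that it is not identically zero on $W$ and $W$ contains $0$ or $N+1$. Then there are occurring elements $a<\theta<p$ with $t(a),t(p)\in W$.
\end{lemma}

\begin{proof}
By symmetry, suppose that there is no such $p$. For $h>\theta$, the function $\beta(\cdot,h)$ then has a constant value $\beta(h)$ on $W$. For levels $\eta\ge\theta$ put
\[
m(\eta)=\min\Big(\max_{t\in W}g(t,\eta),\ \max_{t\in W}g'(t,\eta)\Big).
\]
Then $m(h-\hf)\le m(h+\hf)+\beta(h)$. If $W$ contains $t_0\in\{0,N+1\}$, both maxima are attained at $t_0$, because $u_g$ and $u_{g'}$ vanish there.

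We replace $g$ by $\max(g,m)$ on $W$, one level at a time, from the highest down to $\theta$. As long as some value at level $\eta$ is less than $m(\eta)$, there is such a value next to a time in $W$ where $g\ge m(\eta)$. Add one to it. This does not increase $\cro_\eta$, and it changes no value at time $0$ or $N+1$. The result is a profile, since already $g\ge m$ on $W$ at level $\eta+1$. So we stay in the component of $g$. Do the same for $g'$.

No value of $|D|$ increases, and $|D(t,\theta)|$ decreases for any $t\in W$ at which $D\ne0$ and $\min(g,g')<m$. If $W$ contains $0$ or $N+1$, every $t\in W$ with $D(t,\theta)\ne0$ has this property. If $D(t_1,\theta)>0>D(t_2,\theta)$, then
\[
m(\theta)\ge\min\big(g'(t_1,\theta),g(t_2,\theta)\big)>\min\big(g(t_1,\theta),g'(t_2,\theta)\big),
\]
so $t_1$ or $t_2$ has it. This contradicts minimality.
\end{proof}

\begin{definition}
The pair $(j,\theta)$ is \emph{active} if, in band $j$, there are times $t$ and $t'=t\pm1$ with
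$D(t,\theta)\,\big(g(t',\theta)-g(t,\theta)\big)>0$.
An occurring element $y$ is a \emph{pivot from $\theta$ to $\theta'$} if it lies between these levels and $D(t(y),\eta)$ has the sign of $\theta'-\theta$ at every level $\eta$ from $\theta$ to $\theta'$ inclusive.
\end{definition}

In a given band, an element can be a pivot in only one direction, namely that given by the sign of $D(t(y),y+\hf)$.

\begin{lemma}\label{lem:pivot}
Some constraint involves an active pair. If $(j,\theta)$ is active, then band $j$ has a pivot from $\theta$ to a level $\theta'$ such that some constraint involves both $(j,\theta')$ and an active pair, possibly $(j,\theta')$ itself.
\end{lemma}

\begin{proof}
At an inactive pair, the increments of $g$ and $D$ between consecutive times never have opposite signs. Therefore
\begin{equation}\label{eq:inactive}
\cro_\theta(g')=\cro_\theta(g)+\sum_{s}|D(s+1,\theta)-D(s,\theta)| .
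\end{equation}

We claim that if $D(t,\eta)>0\ge D(t,\eta+1)$ in band $j$, then some constraint involves $(j,\eta)$ and an active pair. We have $u_g(t,\eta+\hf)>u_{g'}(t,\eta+\hf)\ge0$. So adding one to $g(t,\eta)$ gives a profile closer to $g'$. It must violate a constraint involving $(j,\eta)$. The sum in this constraint has grown by at most two, so by parity it is at least as large for $g$ as for $g'$. If all its pairs were inactive, \eqref{eq:inactive} would make it strictly larger for $g'$, because $D(0,\eta)=0\ne D(t,\eta)$. This proves the claim. As $D\neq0$, the first assertion follows from the claim or its reflection.

Let $(j,\theta)$ be active. By symmetry, assume that $D(t,\theta)>0$ and $g(t',\theta)>g(t,\theta)$. Let $\eta$ be maximal such that both inequalities hold at all levels from $\theta$ to $\eta$, and put $y=\eta+\hf$. Adding one to $g(t,\eta)$ would decrease the distance without increasing $\cro_\eta$. So it does not give a profile, which means that $u_g(t,y)=0$. From $u_{g'}(t,y)\ge0$ we get $D(t,\eta+1)\ge D(t,\eta)>0$. Hence $g(t',\eta+1)\le g(t,\eta+1)$ by maximality, and
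\[
0\le u_g(t',y)-u_g(t,y)<\beta(t',y)-\beta(t,y).
\]
By the definition of $\beta$, the element $y$ occurs and $t=t(y)$. Let $\theta'$ be maximal such that $D(t,\cdot)$ is positive from $\theta$ to $\theta'$. Then $y$ is a pivot from $\theta$ to $\theta'$, and the claim applies at $\theta'$.
\end{proof}

\head{3.3. Quadratic generation.}

\begin{theorem}\label{thm:quad}
Let $\Lambda$ be separated. If a content is not connected, then for some $j$ the entries in band $j$ include an obstruction. In particular, if $\Lambda$ has no obstruction, then $J_\Lambda$ is generated by quadrics.
\end{theorem}

\begin{proof}
Each slack \eqref{eq:slack} involves at most one double band. So the double bands are independent, and the admissible multisets of arcs in some band $j$ are not connected. Each constraint on them bounds a single crossing number.

We make two reductions. First, an element of $[n]\setminus E_j$ can appear in band $j$ of a tableau only in an arc ending at $\infty$. These arcs are common to all admissible systems with our content, so we delete them and lower the bounds accordingly. All occurring elements now lie in $E_j$. Secondly, let $j=1$. By Lemma~\ref{lem:pivot} there is a constraint, so $\max K\ge3$. The entries in row $3$ are at most $v_0=n-k(2)+3$, so $S_{1,v}\ge S_{1,v_0}$ for $v>v_0$. We therefore discard the constraints at levels greater than $v_0-\hf$.

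Apply \S3.2 to the resulting problem. Let $\Theta$ be the set of active levels that carry a constraint. For $\theta,\theta'\in\Theta$, draw an arrow $\theta\to\theta'$ if there is a pivot from $\theta$ to $\theta'$. By Lemma~\ref{lem:pivot}, the set $\Theta$ is non-empty and every vertex has an outgoing arrow. Take a shortest directed cycle. If its length is at least three, then some arrow $\theta\to\theta'$ of the cycle jumps over another of its vertices $\eta$. The pivot of this arrow also gives an arrow $\theta\to\eta$ or $\eta\to\theta'$, and either one shortens the cycle.

So there are levels $\theta<\theta'$ in $\Theta$ with a pivot in each direction. The two pivots are distinct; call them $y\prec z$. At both levels, $D$ has opposite signs at the times $t(y)$ and $t(z)$. By Lemma~\ref{lem:window}, each of the intervals
\[
[0,t(y)],\qquad[t(y),t(z)],\qquad[t(z),N+1]
\]
contains the times of occurring elements $a_i<\theta$ and $p_i>\theta'$. This is a ladder in $E_j$. If $j=1$, then $y,z<\theta'\le v_0-\hf$. So it is an obstruction. The last assertion follows from Lemma~\ref{lem:quad}.
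\end{proof}

\section{Matching field algebras}\label{sec:algebras}

\noindent{\bf 4.1. Initial algebras of twisted diagonal matching fields.}
We use a lexicographic order in which the variables decrease row by row, and along $\prec_j$ within each row $j\in R$. The leading monomial of $Q^T$ is then $\xb^T$. Let $\cQ_\delta$ be the span of the $Q^T$ of multidegree $\delta$. It lies in $\init_{M'}(\cA_\delta)$. The products indexed by semi-standard tableaux have distinct leading monomials for a diagonal order. Hence
\begin{equation}\label{eq:dim}
\dim\cQ_\delta=\dim\cA_\delta .
\end{equation}
So $\Lambda$ is exact in $\delta$ if and only if the leading monomial of each non-zero element of $\cQ_\delta$ has the form $\xb^T$.

\begin{lemma}\label{lem:exact}
If all contents of multidegree $\delta$ are connected, then $\Lambda$ is exact in $\delta$.
\end{lemma}

\begin{proof}
The product $Q^T$ depends only on the system $X$ of $T$, so we may write $Q^X$. Let $X,Y$ be admissible and differ by a non-trivial swap of $ab,cd$ for $ad,cb$. The relation
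\[
[ab][cd]-[ad][cb]=[ac][bd]
\]
gives $Q^X-Q^Y=\pm Q^Z$, where $Z$ uses the third pairing. By $(*)$, the crossing numbers of $Z$ are bounded by those of $X$ or by those of $Y$. So $Z$ is admissible, by \eqref{eq:slack} and Lemma~\ref{lem:hall}. The leading monomial of $Q^Z$ is smaller than that of $Q^X$. By induction on the leading monomial, one product for each content suffices to span $\cQ_\delta$. Now apply \eqref{eq:dim}.
\end{proof}

\begin{lemma}\label{lem:lead}
Let $T,T'$ have the same content and different systems $X,Y$. Suppose that no arc is repeated after their common pieces are removed. Then the leading monomial of $Q^T-Q^{T'}$ is obtained from $\xb^T$ by exchanging the rows of $a$ and $b$, for a remaining arc $ab$ with $b\ne\infty$. No other remaining arc in the same band lies within the time interval of $ab$.
\end{lemma}

\begin{proof}
Write $[ab]=x_{j,a}x_{j+1,b}(1-\tau_{ab})$. Then $\tau_{a\infty}=0$. The other $\tau_{ab}$ are distinct Laurent monomials smaller than $1$, and $\tau_{ab}\tau_{bc}=\tau_{ac}$. Up to a factor with leading monomial $\xb^T$, our difference is
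\[
\prod_{e\in X\setminus Y}(1-\tau_e)-\prod_{e\in Y\setminus X}(1-\tau_e).
\]
Its leading monomial is the largest $\tau_e$, and shrinking the time interval of $e$ increases $\tau_e$.
\end{proof}

The number of arcs that span a gap of $\prec_j$ is determined by the content. It is the number of entries before the gap in row $j$, minus the number in row $j+1$. The exchange in Lemma~\ref{lem:lead} lowers it by two for the gaps between $a$ and $b$, and leaves it unchanged elsewhere.

\begin{lemma}\label{lem:six}
If $\Lambda$ is separated and has an obstruction, then it is not exact in degree six.
\end{lemma}

\begin{proof}
Let the obstruction belong to band $j$. Call the $a_i$ \emph{low} and the $p_i$ \emph{high}. The two sets of arcs
\[
\{a_1y,\ ya_2,\ p_1p_2,\ a_2a_3,\ p_2z,\ zp_3\},\qquad
\{a_1a_2,\ p_1y,\ yp_2,\ a_2z,\ za_3,\ p_2p_3\}
\]
have the same content. Of its twelve entries, four are low and four are high. We complete both sets to tableaux $T,T'$ by the same rule, as in Example~\ref{ex:seven}.

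\smallskip
\textbf{Case 1.} Let $j=1$. Continue the arc with two low entries by $k(2)-2$ consecutive integers starting at $1+\max_i a_i$. Continue the two arcs with one low entry by $k(2)-2$ consecutive integers starting at $1+\max(y,z)$. Continue each other arc not ending at $\infty$ by the $k(1)-2$ largest elements of $[n]$. In any tableau with this third row and these entries in band $1$, one arc has two low entries and three arcs have no high entry.

\smallskip
\textbf{Case 2.} Let $j\ge2$. Precede each arc by $j-1$ consecutive integers. They end at $(\min_i p_i)-1$, at $\min(y,z)-1$ or at $(\min_i a_i)-1$, according as the arc has two, one or no high entries. Continue each arc not ending at $\infty$ by the $k(j)-j-1$ largest elements of $[n]$. In any tableau with this row $j-1$ and these entries in band $j$, one arc has two high entries and three arcs have no low entry.

\smallskip
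The definition of an obstruction ensures that all these columns exist. Suppose that the leading monomial of $Q^T-Q^{T'}$ is $\xb^U$ for a tableau $U$. In both cases, the arcs of $U$ in band $j$ cross each of the levels $\min(y,z)-\hf$ and $\max(y,z)+\hf$ at most twice.

The arc $ab$ of Lemma~\ref{lem:lead} joins $y$ or $z$ to one of its $\prec_j$-neighbours in the ladder. The rest of the argument is symmetric under reversing time, so assume that $y\in\{a,b\}$. Two arcs of $T$ span the gap between $a$ and $b$, so no arc of $U$ does. The arcs of $U$ before this gap form a path from $a_1$ to $p_1$, which crosses both levels. The arcs after it form two $\prec_j$-increasing paths from $b$ to $a_3$ and to $p_3$. Their union is a path from $a_3$ to $p_3$ through $a_2,p_2,z$ that crosses each level only once. So it visits $a_2$ before $z$, and $p_2$ after $z$. But the arc starting at $z$ ends at $a_3$ or $p_3$, a contradiction.
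\end{proof}

\begin{lemma}\label{lem:prime}
If $\init_\wb(\cI)$ is prime, then it equals $J_\Lambda$.
\end{lemma}

\begin{proof}
It suffices to show that $A_\Lambda$ and $\cA$ have the same Krull dimension. The first is the rank of the lattice spanned by the exponent vectors of the columns. Consider two pieces in a band $B$ that belong to columns of equal length. Both can be completed by the same entries, namely the smallest possible ones before $B$ and the largest possible ones after $B$. So the lattice is the direct sum of the span of the columns $[k]$, $k\in K$, and of the lattices $L_B$ spanned by differences of such pieces.

For band $j$, these are the differences of arcs within $E_j\cap[n]$ and, if $j\in K$, the differences of the arcs $a\infty$ with $j\le a\le n$. Changing $\prec_j$ changes $L_B$ only by a permutation of $E_j\cap[n]$. So the rank does not depend on the orders. For the natural orders $\Lambda$ is diagonal, and the rank is $\dim\cA$.
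\end{proof}

We can now prove the classification.

\begin{theorem}\label{thm:main}
For a separated twisted diagonal matching field $\Lambda$, and in particular for every $B^\sigma$, the following are equivalent.
\begin{enumerate}
\item[\rm(i)] The Pl\"ucker forms are a SAGBI basis, so $\Lambda$ gives a toric degeneration of $\Fl(K;n)$.
\item[\rm(ii)] The ideal $\init_\wb(\cI)$ is prime.
\item[\rm(iii)] The field $\Lambda$ is exact in degree six.
\item[\rm(iv)] The field $\Lambda$ has no obstruction.
\item[\rm(v)] The ideal $J_\Lambda$ is generated by quadrics.
\end{enumerate}
Whether or not they hold, $\Lambda$ is exact in degree two.
\end{theorem}

\begin{proof}
A tableau with two columns has at most four entries in a band. So $\Lambda$ is exact in degree two, by Theorem~\ref{thm:quad} and Lemma~\ref{lem:exact}. Under (v), this gives $J_\Lambda\subseteq\init_\wb(\cI)$, and hence (i). Clearly (i) implies (ii) and (iii). Lemma~\ref{lem:prime} gives (ii)$\Rightarrow$(i), Lemma~\ref{lem:six} gives (iii)$\Rightarrow$(iv), and Theorem~\ref{thm:quad} gives (iv)$\Rightarrow$(v).
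\end{proof}

\begin{corollary}\label{cor:sigma}
The field $B^\sigma$ gives a toric degeneration of $\Fl_n$ if and only if \eqref{eq:seven} has no solution. This holds for every $\sigma$ when $n\le6$, and for all but $96$ permutations when $n=7$. For $k\ge3$, it gives a toric degeneration of $\Gr(k,n)$ if and only if $[n-k+2]$ contains no ladder.
\end{corollary}

\begin{proof}
In both cases the extra condition on $y,z$ holds automatically. For $\Fl_n$ we may always take $p_3=\infty$. For $n=7$ there are $3!\cdot2\cdot2$ ways to assign the values in \eqref{eq:seven}, and $2\cdot2$ ways to order the pairs $\{a_1,p_1\}$ and $\{a_2,p_2\}$.
\end{proof}

\begin{corollary}\label{cor:block}
Every block diagonal matching field, with any number of blocks of any sizes, has a quadratically generated ideal and gives a toric degeneration of every $\Fl(K;n)$.
\end{corollary}

\begin{proof}
In a ladder we have $a_1\prec z$ and $a_1<z$, so $a_1$ and $z$ lie in one block. Then so do $y$ and $a_2$. This contradicts $y\prec a_2$ and $y>a_2$.
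\end{proof}

\begin{remark}
The elements $a_1,a_2,y,p_1$ of a ladder carry one of the patterns $4123$, $3124$, $1423$, $1324$ in $\sigma$. So the degenerations of \cite{CMZ} quoted in the introduction are covered by Theorem~\ref{thm:main}. That result is recalled in \cite[\S2.2]{CHM} without a hypothesis on $\sigma$, but Corollary~\ref{cor:sigma} shows that one is needed. For $\Gr(3,n)$, the degenerations of Corollary~\ref{cor:block} also follow from \cite[Theorem 1.2]{HK} after relabelling the columns.
\end{remark}

\begin{remark}
A coherent matching field for $\Gr(3,n)$ is exact in degree two if and only if it is non-hexagonal \cite{MS}. Theorem~\ref{thm:main} thus gives explicit non-hexagonal fields for $\Gr(3,9)$ whose ideals are not generated by quadrics. No such fields were known in \cite{Ko}. Their existence for $\Gr(3,8)$ can, however, be deduced from the computer results of Bruns and Conca on reverse lexicographic orders \cite{BC}.
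\end{remark}

\head{4.2. Failures in high degree.}
Adjacent double bands share constraints, and the cycle in the proof of Theorem~\ref{thm:quad} can then no longer be shortened. Three such bands are enough to produce arbitrarily long cycles.

\begin{theorem}\label{thm:ring}
Let $d\ge1$, $n=40d+90$ and $6\in K$. There is a coherent matching field that is exact in every degree at most $d$, and in every multidegree with at most $d$ distinct entries, but for which $\init_\wb(\cI)$ is not prime. In particular, this holds for $\Fl_n$ and for $\Gr(6,n)$.
\end{theorem}

\begin{proof}
Put $r=2d+4$, so that $n=20r+10$, and let $R=\{1,3,5\}$. Define tuples $G_s=(a_s,p_s,y_s,b_s,q_s)$ by
\begin{align*}
G_0&=(14,\ 20r+5,\ 50,\ 15,\ 20r+6),\\
G_s&=(20s-6,\ 20s+25,\ 20s+10,\ 20s-5,\ 20s+26)\qquad(1\le s\le r-1).
\end{align*}
Assign $G_0$ to band $1$, assign $G_1$ and $G_{r-1}$ to band $3$, and assign the others to band $5$. To obtain $\prec_j$, start from the natural order. For each $G_s$ in band $j$, move $a_s,y_s,b_s$ so that $a_s,p_s,y_s,b_s,q_s$ become consecutive in this order.

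\smallskip
\textbf{Step 1: exactness.} Suppose that a content is not connected, and apply \S3.2. By Lemma~\ref{lem:window}, a pivot is preceded in $\prec_j$ by an element larger than both its levels, and followed by one smaller than both. No unmoved element is preceded by a larger one, and no $a_s$ or $b_s$ is followed by a smaller one. So every pivot is some $y_s$ in the band of $G_s$, and its two levels lie in the interval $H_s=(b_s,p_s)$.

Lemma~\ref{lem:pivot} and \eqref{eq:slack} give an infinite sequence of pivots. Each starts either in the same band and at the level where the previous one ends, or in an adjacent band within distance one of that level. Draw an arrow $G_s\to G_{s'}$ whenever their pivots are consecutive in this sequence. There are no loops, because each pivot has only one direction. An arrow requires equal or adjacent bands, and intervals $H_s,H_{s'}$ at distance at most one. So it joins neighbours in the cyclic order $G_0,G_1,\dots,G_{r-1}$.

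If there were arrows in both directions between $G_s$ and $G_{s'}$, then $H_{s'}$ would come within distance one of levels on both sides of $y_s$, and hence of $y_s$ itself. The same would hold with $s,s'$ exchanged. But $y_s$ has distance $5$ from $H_{s'}$ for neighbours $s,s'\ge1$, and $y_0$ has distance at least $5$ from $H_1$ and $H_{r-1}$. Hence every directed cycle passes through all the $G_s$.

It follows that the $2d+1$ numbers $y_2,\dots,y_{r-2}$ occur in band $5$. So the content has degree greater than $d$ and more than $d$ distinct entries. Lemma~\ref{lem:exact} gives the stated exactness.

\smallskip
\textbf{Step 2: two tableaux.} In the band of $G_s$, the sets
\[
G_s^-=\{a_sy_s,\ y_sb_s,\ p_sq_s\},\qquad G_s^+=\{a_sb_s,\ p_sy_s,\ y_sq_s\}
\]
have the same content. Call the levels in $(b_s,y_s)$ \emph{lower} for $G_s$, and those in $(y_s,p_s)$ \emph{upper}. Then $G_s^-$ crosses each lower level twice and no upper level, and $G_s^+$ does the opposite. Let $X$ consist of $G_0^+$ and all $G_s^-$ with $s\ge1$. Let $Y$ consist of $G_0^-$ and all $G_s^+$ with $s\ge1$. Complete each arc to a column of length six, with the smallest elements of $[n]$ before it and the largest after it. Add the new pieces to $X$ and $Y$, which are now admissible.

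For $1\le s\le r$, let $C_s$ be the constraint $S_{j,20s}\ge0$, where $j=1$ for $s\in\{1,r\}$ and $j=3$ otherwise. The only tuples whose arcs can contribute to the crossing numbers in $C_s$ are the following:
\[
\begin{array}{c|c|c}
C_1&C_s\ \ (1<s<r)&C_r\\\hline
G_0\text{ (lower)},\ G_1\text{ (lower)}&G_{s-1}\text{ (upper)},\ G_s\text{ (lower)}&G_{r-1}\text{ (upper)},\ G_0\text{ (upper)}
\end{array}
\]
Their total contribution to $C_s$ is $2$, for both $X$ and $Y$. So $X$ and $Y$ have the same slack in $C_s$.

Put $v=20s$, and consider adding to bands $1,3,5$ the three arcs
\begin{align*}
&(v-1,v),\ (v,v+1),\ (v+2,v+3)&&\text{if }s\in\{1,r\},\\
&(v-3,v-2),\ (v-1,v),\ (v,v+1)&&\text{otherwise.}
\end{align*}
This lowers the slack in $C_s$ by one and changes no other slack between these bands. Add such triples to both $X$ and $Y$ until every $C_s$ has slack zero. By Lemma~\ref{lem:hall}, the resulting systems belong to tableaux $T,T'$ with columns of length six. We call the arcs outside the sets $G_s^\pm$ \emph{fillers}. A filler in band $j$ joins two consecutive elements of $\prec_j$ outside the tuples of that band. Two fillers in one band are equal or disjoint.

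\smallskip
\textbf{Step 3: failure.} Suppose that the leading monomial of $Q^T-Q^{T'}$ is $\xb^U$ for a tableau $U$. The arc in Lemma~\ref{lem:lead} is $p_iy_i$ or $y_ib_i$ for some $i$. A gap that no arc of $T$ spans is not spanned in $U$ either. So $U$ has the same fillers, and has three arcs on each $G_s$.

Each $G_s$ has an even number of entries below any of its lower or upper levels. So its crossing numbers there are even. An arc at $y_s$ crosses all lower levels or all upper levels. Hence $G_s$ contributes at least $2$ to one of its two constraints in the table. In $G_i$, no arc spans the gap given by Lemma~\ref{lem:lead}. So the arcs before this gap form a path from $a_i$ to $p_i$, and $G_i$ contributes at least $2$ to both of its constraints.

The total contribution of the tuples to $C_1,\dots,C_r$ is therefore at least $2r+2$. These constraints allow only $2r$, a contradiction. So the field is not exact, and Lemma~\ref{lem:prime} shows that $\init_\wb(\cI)$ is not prime.
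\end{proof}

\begin{remark}
Theorem~\ref{thm:ring} excludes a classification of all coherent matching fields by a degree bound independent of $n$, or by finitely many forbidden restrictions to sets of columns. We do not have an exact criterion for twisted diagonal fields that are not separated. For these, Lemmas~\ref{lem:pivot} and~\ref{lem:exact} show that any failure requires a cycle of pivots.
\end{remark}

\end{document}
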